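\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1.25in,bottom=1.25in,left=1in,right=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\p{\boxplus}
\newcommand\m{\boxminus}
\newcommand\hE{\widehat E}
\newcommand\KK{\mathbb K}
\newcommand\SG{\mathbb S}

\begin{document}
\title{Classification of doubly distributive skew hyperrings of finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bowler and Su classified the doubly distributive skew hyperfields and left open the case of hyperrings. We extend their classification to all skew hyperrings of {\em finite rank}, which include the prime, the Noetherian, the Artinian and the finite ones. With no finiteness assumption, we show that every doubly distributive skew hyperring maps, with a kernel of square zero, to a product of a ring and subquotients of doubly distributive skew hyperfields. This cannot be improved to an embedding, even for commutative hyperrings without nilpotents. We also construct a doubly distributive hyperring which is not a quotient of a ring.
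\end{abstract}

\maketitle

\section{Introduction}

Hyperrings and hyperfields, which go back to Krasner \cite{Kra83}, are analogues of rings and fields in which the sum $a\p b$ of two elements is a set. A skew hyperring is {\bf doubly distributive} if it satisfies
$$(a\p b)(c\p d)=ac\p ad\p bc\p bd .$$
This condition appears in Viro's work on tropical geometry \cite{Viro10} and in the theory of matroids over hyperfields and partial hyperfields of Baker and Bowler \cite{BB19}. It also makes the finite sums into a semiring (cf.\ \cite{GJL17,AGR22}).

In \cite{BS21}, Bowler and Su showed that a doubly distributive skew hyperfield $F$ is {\bf stringent}, meaning that $a\p b$ has just one element unless $a=-b$. From this they derived a classification, which we recall as Theorem~\ref{BS2}. In particular $F$ has a valuation $\nu$, which we write multiplicatively, whose residue $k$ is the Krasner hyperfield $\KK$, the sign hyperfield $\SG$ or a skew field. We put
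$$O=\{x\in F\mid \nu(x)\le 1\},\qquad M=\{x\in F\mid \nu(x)<1\}.$$
They also showed that $F$ is a quotient of a skew field. Their work has been applied to matroids in \cite{BP19}, and valuations and quotients of hyperfields have been studied further in \cite{KLS22,Lin23,Lin26}.

Bowler and Su point out that their method does not classify doubly distributive hyper{\em rings}, since $\KK\times\KK$ is not stringent. We know of no later classification, even of the finite ones. In this paper we take up this problem. Our building blocks are the following.

\begin{defn}
Let $F$ be a doubly distributive skew hyperfield.
\begin{enumerate}
\item If $A$ is a multiplicatively closed set with $O\subseteq A\subseteq F$ and $I$ is a proper ideal of $A$, we call $A/I$ a {\bf truncated valuation hyperring}.
\item If $k$ is a skew field and $I$ is a proper subhypergroup of $M$, we call $M/I$, with its induced hyperaddition and multiplication, a {\bf truncated valuation ideal}.
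\end{enumerate}
\end{defn}

In (1), both $A$ and $I$ are closed downwards with respect to $\nu$. So $A$ is a subhyperring of $F$, and $A/I$ is obtained from it by collapsing $I$ to $0$. It is stringent and doubly distributive.

\begin{example}
Let $F$ be commutative with residue $\KK$ or $\SG$ and infinite cyclic value group, and write $M=tO$. For $l\geq1$ the quotients $O/t^lO$ are the finite hyperrings
$$\KK_l=\{0,1,t,\dots,t^{l-1}\},\qquad \SG_l=\{0,\pm1,\pm t,\dots,\pm t^{l-1}\}.$$
Note that $\KK_2$ is stringent but is neither a ring nor a hyperfield, contrary to \cite[Theorem 6.1]{BS21}. The proof given there chooses, for each $x\neq0$, some $s$ with $xs$ in a higher layer than $1$, and such an $s$ need not exist. We do not use that theorem.
\end{example}

\begin{defn}
An element $x$ of a skew hyperring $R$ is a {\bf scalar} if $x\p -x=\{0\}$. The scalars form an ideal $Z$. A family of ideals is {\bf independent} if no member is contained in $Z$ but the intersection of any two members is. The {\bf rank} of $R$ is the supremum of the sizes of the independent families.
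\end{defn}

Thus the skew hyperrings of rank zero are the rings, and skew hyperfields have rank at most one. Our main result is the following Classification Theorem.

\begin{thm}\label{main}
A skew hyperring is doubly distributive and of finite rank if and only if it is isomorphic to a product $T_1\times\dots\times T_m\times R_0$, where each $T_j$ is a truncated valuation hyperring and $R_0$ is a skew hyperring in which
$$1\p1\p-1=\{1\}\qquad\text{and}\qquad 1\p-1=N_1\p\dots\p N_n$$
for some ideals $N_i$, each isomorphic to a truncated valuation ideal, with $N_iN_j=\{0\}$ for $i\ne j$. Here $m,n\geq 0$.
\end{thm}

So $R_0$ is an extension of an ordinary ring by the $N_i$. The basic example is as follows. Take doubly distributive skew hyperfields $F_1,\dots,F_n$ whose residues $k_i$ are skew fields, a ring $B$, and ring homomorphisms $\beta_i\colon B\to k_i$. Their {\bf fibre product} is
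$$\{(b,x_1,\dots,x_n)\in B\times O_1\times\dots\times O_n\mid x_i\text{ has residue }\beta_i(b)\text{ for all }i\}.$$
It is a subhyperring of the product, and so it is doubly distributive. In the most familiar classes of hyperrings the theorem becomes an explicit list.

\begin{cor}\label{lists}
Let $R$ be a skew hyperring.
\begin{enumerate}
\item If $R$ is semiprime of finite rank, then it is doubly distributive if and only if it is the product of a fibre product and finitely many subhyperrings of doubly distributive skew hyperfields.
\item If $R$ is prime, then it is doubly distributive if and only if it is a ring or a subhyperring of a doubly distributive skew hyperfield.
\item If $R$ satisfies the ascending or the descending chain condition on two-sided ideals, then it is doubly distributive if and only if it is the product of a ring and finitely many truncated valuation hyperrings.
\item If $R$ is finite, then it is doubly distributive if and only if it is the product of a finite ring and finitely many hyperrings of the forms $\KK_l$ and $\SG_l$.
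\end{enumerate}
\end{cor}

The commutative case of (2) also follows from \cite{BS21} by forming fractions. Without any assumption on the rank we prove the following.

\begin{thm}\label{general}
Every doubly distributive skew hyperring $R$ has a homomorphism to a product of a ring and truncated valuation hyperrings, whose kernel consists of scalars and has square zero. In particular, the kernel is zero if $R$ is semiprime.
\end{thm}

A homomorphism of hyperrings with kernel zero need not be injective. In view of \cite{BS21}, one would like every doubly distributive hyperring to embed in a product of stringent ones, and to be a quotient of a ring. Both statements are false, and the kernel in Theorem~\ref{general} cannot be avoided either.

\begin{thm}\label{counter}
There are commutative doubly distributive hyperrings $R_1$, $R_2$ and $R_3$ such that:
\begin{enumerate}
\item some nonzero element of $R_1$ is sent to $0$ by every homomorphism to a ring or to a truncated valuation hyperring;
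\item $R_2$ is not a quotient of any ring by a group of units;
\item $R_3$ has no nonzero nilpotents, but has two distinct elements which are identified by every homomorphism to a stringent hypergroup.
\end{enumerate}
\end{thm}

We do not give a necessary and sufficient condition in infinite rank. The hyperring $R_3$ can be built over any compact connected $F$-space with more than one point, which indicates how varied that case is.

\subsection{Structure of the paper}
Section~\ref{sec.one} contains the central step, which is that in rank one the elements are totally preordered by size. It has to work when the elements concerned are nilpotent and do not commute, so localisation is not available. In Section~\ref{sec.red} we find stringent ideals in a hyperring of finite rank, and in Section~\ref{sec.field} we recover a hyperfield from each of them. Theorems~\ref{main} and~\ref{general} and Corollary~\ref{lists} are proved in Section~\ref{sec.class}, which ends with the construction of $R_1$. Section~\ref{sec.quot} deals with quotients of rings and with $R_2$. Appendix~\ref{app.monoid} proves a lemma on monoids, and Appendix~\ref{app.space} constructs $R_3$.

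\section{Background}

\begin{nota}
We write $x\m y$ for $x\p -y$. For subsets $X$ and $Y$, the set $X\p Y$ is the union of the sets $x\p y$, and $XY$ is the set of products $xy$ (not the set of sums of such products). Rings have an identity and need not be commutative. The zero ring is allowed.
\end{nota}

\subsection{Hyperrings and ideals}
A {\bf hypergroup} will always be commutative. So it is a set with a commutative, associative operation $\p$ taking nonempty subsets as values, such that $x\p0=\{x\}$, each $x$ has a unique $-x$ with $0\in x\p-x$, and $x\in y\p z$ implies $y\in x\m z$. A {\bf skew hyperring} is a hypergroup which is also a monoid with absorbing element $0$, such that $a(x\p y)=ax\p ay$ and $(x\p y)a=xa\p ya$. It is a {\bf skew hyperfield} if its nonzero elements form a group.

A {\bf subhypergroup} is a nonempty set $I$ with $I\m I\subseteq I$. It is an {\bf ideal} of $R$ if $RI\cup IR\subseteq I$, and a {\bf subhyperring} if it is a submonoid. We call $R$ {\bf prime} if it is nonzero and products of nonzero ideals are nonzero, and {\bf semiprime} if squares of nonzero ideals are nonzero.

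A {\bf homomorphism} of hypergroups preserves $0$ and satisfies $\phi(x\p y)\subseteq\phi(x)\p\phi(y)$. For skew hyperrings it must also preserve $1$ and products. It is {\bf strict} if the inclusion is always an equality. The cosets $x\p I$ of an ideal form a skew hyperring $R/I$, which is a ring if and only if $1\m1\subseteq I$. Up to isomorphism, the strict surjections are precisely the quotient maps. We say that $\phi$ {\bf reflects sums} if $0\in\phi(a)\p\phi(b)\p\phi(c)$ implies $0\in a\p b\p c$. A surjective homomorphism which reflects sums is an isomorphism. Double distributivity passes to products, to subhyperrings and to quotients by ideals.

\subsection{The results of Bowler and Su}

\begin{thm}[{\cite[Theorem 1.6]{BS21}}]\label{BS1}
The nonzero elements of a stringent hypergroup are partitioned into a totally ordered set of {\bf layers}. Each layer, with $0$ adjoined, is a group or a copy of $\KK$ or $\SG$. Write $y<x$ if $y=0\ne x$ or if the layer of $y$ is below that of $x$. If $y<x$ then $x\p y=\{x\}$. If $x$ and $y$ lie in one layer, then $x\p y$ is their sum in that layer, together with all $z<x$ in case $y=-x$.
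\end{thm}

\begin{thm}[{\cite[Lemma 4.2, Theorem 4.10 and Proposition 5.1]{BS21}}]\label{BS2}
Let $k$ be $\KK$, $\SG$ or a skew field. Let $H$ be a group with $k^\times$ as a normal subgroup, such that conjugation acts by automorphisms of $k$, and let $H/k^\times$ be a totally ordered group. Then $F=H\cup\{0\}$ is a stringent skew hyperfield, whose layers are the cosets $xk^\times$, with the addition transported from $k$ by $\alpha\mapsto x\alpha$. Its valuation $\nu$ is the map $H\to H/k^\times$, with $\nu(0)$ below all other values.

The doubly distributive skew hyperfields are precisely those $F$ of this form for which $k$ is $\KK$ or $\SG$, or $k$ is a skew field and $MM=M$.
\end{thm}

\section{Doubly distributive skew hyperrings of rank one}\label{sec.one}

In this section and the next, $R$ is a doubly distributive skew hyperring. Let $E=1\m1$, so that $aE=a\m a=Ea$ for all $a$. Let $nE$ be the sum of $n$ copies of $E$, and put
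$$\hE=\bigcup_{n\geq1}nE,\qquad [a]=a\hE=\hE a .$$
The set $[a]$ is a subhypergroup, and it lies in every subhypergroup containing $a$. It need not contain $a$. We think of it as the size of $a$.

Part (1) of the next lemma was observed in \cite{Viro10}. Part (4) is modelled on the criterion for a module to have a distributive lattice of submodules \cite{Ste74}.

\begin{lem}\label{basic}\leavevmode
\begin{enumerate}
\item The product $(a_1\p\dots\p a_m)(b_1\p\dots\p b_n)$ is the sum of all the $a_ib_j$.
\item $\hE\hE=\hE$ and $[a][b]=[ab]$. The conditions $a\in Z$, $[a]=\{0\}$ and $[a]\subseteq Z$ are equivalent.
\item $[a]\p[b]=\bigcup_{z\in a\p b}[z]$. So $I\hE$ is a subhypergroup whenever $I$ is.
\item $\hE=\{g\in\hE\mid ga\in[b]\}\p\{g\in\hE\mid gb\in[a]\}$, and likewise with $g$ acting on the right.
\item If $ab\in[cd]$, then $a'b'=0$ for some $a'\in a\p[c]$ and $b'\in b\p[d]$.
\item If $\hE=X\p Y=X\p Y'$ for subhypergroups $X,Y,Y'$, then $\hE=X\p(Y\cap Y')$.
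\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\Sigma$ and $\Sigma'$ be finite sums. If $(x\p a)\Sigma'=x\Sigma'\p a\Sigma'$ for all $x$ and $a$, then taking the union over $x\in\Sigma$ gives $(\Sigma\p a)\Sigma'=\Sigma\Sigma'\p a\Sigma'$. This proves the case $n=2$ by induction on $m$. The case $m=2$ is symmetric, and the same induction then gives the general case.

(2) By (1) we have $(mE)(nE)=2mnE$, which gives the two equations. If $[a]\subseteq Z$ then $[a]=[a]\hE=\{0\}$. The other implications are clear.

(3) By (1), $(a\p b)(nE)=a(nE)\p b(nE)$ for each $n$.

(4) Let $e\in\hE$. By (3), $ea=gz$ with $g\in\hE$ and $z\in a\p b$. So $gb\in ea\m ga=(e\m g)a$, say $gb=g'a$ with $g'\in e\m g$. Then $e\in g'\p g$, where $g'a\in[b]$ and $gb\in[a]$.

(5) Choose $n$ with $ab\in cd(nE)$. By (1),
$$(a\p c(nE))(b\p d(nE))=ab\p ad(nE)\p cb(nE)\p cd(2n^2E)\ni0 .$$

(6) Subhypergroups are closed under multiplication by $\hE$ on both sides. So $\hE=(X\p Y)(X\p Y')\subseteq X\p YY'$, and $YY'\subseteq Y\cap Y'$.
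\end{proof}

\begin{defn}
Elements $a$ and $b$ are {\bf orthogonal}, written $a\perp b$, if $[a]\cap[b]\subseteq Z$. We write $a^\perp$ for the set of elements orthogonal to $a$, and $l(a)$ for the subhypergroup $\{g\in\hE\mid ga=0\}$.
\end{defn}

By Lemma~\ref{basic}(2), $a\perp a$ if and only if $a$ is a scalar.

\begin{lem}\label{orth}\leavevmode
\begin{enumerate}
\item $a\perp b$ if and only if $\hE=l(a)\p l(b)$. The same holds for right annihilators.
\item $a^\perp$ is an ideal, and if $[b]\subseteq a^\perp$ then $b\in a^\perp$.
\item If $pa=qb=0$, then $pb\perp qa$.
\item A family of non-scalars is pairwise orthogonal if and only if the ideals they generate are independent.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $a\perp b$. If $g\in\hE$ and $ga\in[b]$, then $ga$ is a scalar, and so $\hE g\subseteq l(a)$. Multiplying Lemma~\ref{basic}(4) on the left by $\hE$ therefore gives $\hE=l(a)\p l(b)$. Conversely, every element of $a\hE\cap b\hE$ is annihilated by both $l(a)$ and $l(b)$.

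(2) By (1) and Lemma~\ref{basic}(6), $a^\perp$ is a subhypergroup. It is closed under right multiplication because $l(b)\subseteq l(br)$, and under left multiplication by symmetry. If $w\in[a]\cap a^\perp$, then $[w]=[w]\cap[a]\subseteq Z$, so $w\in Z$. This gives the second statement.

(3) If $bg\in[a]$ then $pbg=0$, and if $ag\in[b]$ then $qag=0$. Now apply the right-hand versions of Lemma~\ref{basic}(4) and of (1).

(4) If $a\perp b$, then by (2) every element of the ideal generated by $a$ is orthogonal to every element of the ideal generated by $b$. So the common elements are scalars. The converse is clear.
\end{proof}

We now come to the central step.

\begin{prop}\label{chain}
If $R$ has rank one, then $\hE$ is not the sum of two proper subhypergroups. Hence the sets $[a]$ are totally ordered by inclusion.
\end{prop}

\begin{proof}
The second statement follows from the first by Lemma~\ref{basic}(4). So suppose that $\hE=I\p J$ with $I$ and $J$ proper. Replacing them by $I\hE$ and $J\hE$, we may assume that $I=I\hE$ and $J=J\hE$. As $I\not\subseteq J$, there is $i\in I$ with $[i]\not\subseteq J$. Then
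$$J'=\{g\in\hE\mid gi\in J\}$$
is a proper subhypergroup of $\hE$ containing $J$. Define $I'\supseteq I$ in the same way, with the roles of $I$ and $J$ exchanged.

We claim that for any $a\in I$ and $b\in J$ there are $a'\in a\p J'$ and $b'\in b\p I'$ with $a'b'=0$. Write $a=e_1e_2a_1$ with $e_1,e_2\in\hE$ and $a_1\in I$, and put $x=a_1b\in I\cap J$. By Lemma~\ref{basic}(3), $e_2x=gz$ for some $g\in\hE$ and $z\in x\p i\subseteq I$. Then $gi\in e_2x\m gx\subseteq J$, so $g\in J'$. Since $ab=e_1gz\in[gz]$, the claim follows from Lemma~\ref{basic}(5).

As $\hE=\hE\hE\hE$, there are $e,f\in\hE$ with $[ef]\not\subseteq J'$. Choose $a,c\in I$ with $e\in a\p J$ and $f\in c\p J$. Then $ef\in ac\p J$, so $[ac]\not\subseteq J'$. Similarly there are $d,b\in J$ with $[db]\not\subseteq I'$. The claim, and its counterpart with $I$ and $J$ exchanged, give
$$a'b'=0=d'c',\qquad a'\in a\p J',\quad c'\in c\p J',\quad b'\in b\p I',\quad d'\in d\p I'.$$
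By Lemma~\ref{orth}(3), $a'c'\perp d'b'$. But $a'c'\in ac\p J'$, so $[a'c']\not\subseteq J'$ and $a'c'$ is not a scalar. Likewise $d'b'$ is not a scalar. By Lemma~\ref{orth}(4) the rank is at least two, a contradiction.
\end{proof}

\section{Reduction to stringent ideals}\label{sec.red}

In this section we assume only that $R$ has no infinite independent family.

\begin{prop}\label{decomp}
There are nonzero ideals $N_1,\dots,N_n$, with $n$ at most the rank of $R$, and subhypergroups $E_i\subseteq N_i$ such that
$$\hE=E_1\p\dots\p E_n,\qquad N_i=N_i\hE,\qquad E_i=E_i\hE,\qquad N_iN_j=\{0\}\quad(i\ne j),$$
and such that for each $i$ the sets $[x]$ with $x\in N_i$ form a chain.
\end{prop}

\begin{proof}
Call a non-scalar $a$ {\em uniform} if $[a]$ does not contain two orthogonal non-scalars. For every non-scalar $x$ there is a uniform element in $[x]$. Otherwise, starting from a non-scalar $x_0\in[x]$, we could keep choosing orthogonal non-scalars $x_{j+1},y_{j+1}\in[x_j]$, and the $y_j$ would form an infinite orthogonal family.

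Let $a_1,\dots,a_n$ be a maximal orthogonal family of uniform elements, and put $P_i=a_i^\perp$. By maximality, $\bigcap_iP_i=Z$. If $n=0$ then $R$ is a ring and we are done, so let $n\geq1$.

For $b,c\notin P_i$, both $[b]\cap[a_i]$ and $[c]\cap[a_i]$ contain non-scalars. By uniformity there is a non-scalar $w\in[b]\cap[c]\cap[a_i]$. Then $w\notin P_i$, and by Lemma~\ref{orth}(2) its image in $R/P_i$ is not a scalar. So $R/P_i$ has rank one.

Put $p_i=P_i\cap\hE$. By Proposition~\ref{chain}, whenever $\hE=I\p J$ for subhypergroups $I$ and $J$, we have $\hE=I\p p_i$ or $\hE=J\p p_i$. On the other hand $\hE\neq l(a_i)\p p_i$, since $[a_i]\not\subseteq P_i$. For $i\ne j$ we have $\hE=l(a_i)\p l(a_j)$. Applying these two facts first for $i$ and then for $j$, we get $\hE=l(a_j)\p p_i$ and then $\hE=p_i\p p_j$.

Let $Q_i=\bigcap_{j\ne i}P_j$, which is $R$ if $n=1$, and let $q_i=Q_i\cap\hE$. By Lemma~\ref{basic}(6), $\hE=p_i\p q_i$. Applying it again with $X=q_1\p\dots\p q_n$ gives $\hE=X\p\bigcap_ip_i=X$. Put $N_i=Q_i\hE$ and $E_i=q_i\hE$. The first three equations follow, and $N_iN_j\subseteq(Q_i\cap Q_j)\hE=Z\hE=\{0\}$ for $i\neq j$.

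Finally, let $x,y\in N_i$. By Proposition~\ref{chain} we may assume that $[x]\subseteq[y]\p P_i$. As $N_i\cap P_i\subseteq Z$, this gives $[x]\subseteq[y]\p Z$, and multiplying by $\hE$ gives $[x]\subseteq[y]$. Any $N_i$ which is zero may be discarded.
\end{proof}

Note that $[x]=xE_i=E_ix$ for $x\in N_i$. The ideals $N_i$ are of two kinds, which we treat in turn.

\begin{lem}\label{unital}
Suppose that $E_i\subseteq[s]$ for some $s\in N_i$. Then $T=N_i$ has an identity element, and $R\cong T\times R/T$ with the other $N_j$ lying in the second factor. The skew hyperring $T$ is stringent, its subset $1\m1$ contains a unit, and the sets $xT$ form a chain, as do the sets $Tx$.
\end{lem}

\begin{proof}
We have $T=E_iT\subseteq sE_iT\subseteq sT$, so $sT=T$, and similarly $Ts=T$. If $s=s\varepsilon$ with $\varepsilon\in T$, then $\varepsilon$ is a right identity of $Ts=T$. By symmetry there is a left identity, so $\varepsilon$ is an identity. It is central in $R$, since $r\varepsilon=\varepsilon r\varepsilon=\varepsilon r$.

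As $0\in\varepsilon(1\m\varepsilon)$, there is $\varepsilon'\in1\m\varepsilon$ with $\varepsilon\varepsilon'=0$. The homomorphism $r\mapsto(\varepsilon r,r\p T)$ is onto, since for $x\in T$ it sends the elements of $x\p\varepsilon'r$ to $(x,r\p T)$. To see that it reflects sums, let $\Sigma$ be a finite sum which meets $T$ and has $0\in\varepsilon\Sigma$. Then $0\in\varepsilon\Sigma\p\varepsilon'\Sigma=(\varepsilon\p\varepsilon')\Sigma$, so $0\in\varepsilon\sigma\p\varepsilon'\sigma$ for a single $\sigma\in\Sigma$. Multiplying by $\varepsilon$ gives $\varepsilon\sigma=0$, and hence $\varepsilon'\sigma=0$. As $1\in\varepsilon\p\varepsilon'$, we get $\sigma=0$. This proves the decomposition.

From now on we work in $T$, so that $1$, $E$ and $\hE$ refer to $T$. Since $T=T\hE$, we have $1\in r\hE=\hE r$ for some $r$, so $\hE$ contains a unit. It follows that $[a]\subseteq[b]$ implies $a\in bT\cap Tb$. This gives the two chains, and shows that $b$ is a unit if $\hE\subseteq[b]$. If $xy=1$, then either $\hE\subseteq[x]$, or else $[x]\subseteq\hE$ and $\hE=[x]y\subseteq[y]$. In both cases $x$ and $y$ are units. So factors of units are units, and the non-units form an ideal $\mathfrak m$. Every element of $\hE$ is a product of elements of $E$, because $E^j=2^{j-1}E$. So $E$ contains a unit $e$.

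If a sum $\Sigma$ consists of units, then it is a singleton. Indeed, as in \cite[Proposition 1.3]{BS21}, for $x,y\in\Sigma$ we have $0\in\Sigma x^{-1}\m\Sigma y^{-1}=\Sigma(x^{-1}\m y^{-1})$, so $x=y$. In particular, $u\p a$ is a singleton for any unit $u$ and any $a\in\mathfrak m$.

Let $a\in\mathfrak m$, put $b=ae^{-1}$, and let $1\p b=\{v\}$. Then $v\m b=\{1\}$. Also $a\in E\p bE=(1\p b)E=v\m v$, so $v\p a=\{v\}$. Hence
$$1\p a=v\p a\m b=v\m b=\{1\}.$$
So if $1\p u$ contains some $a\in\mathfrak m$, then $-u\in1\m a=\{1\}$. Thus $1\p u$ is a singleton for every $u\neq-1$. Every sum of two elements has the form $x(1\p u)$, so $T$ is stringent.
\end{proof}

For the second kind we need two observations. First, in any skew hyperring with $1\p E=\{1\}$, we have
\begin{equation}\label{coset}
a_1\p\dots\p a_m=s\p a_1E\p\dots\p a_mE\qquad\text{for each }s\in a_1\p\dots\p a_m .
\end{equation}
The inclusion $\supseteq$ holds because $a_j\p a_jE=\{a_j\}$. The inclusion $\subseteq$ holds because any $s'$ in the sum lies in $s\p(s'\m s)$.

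Second, suppose that $N$ satisfies
\begin{equation}\label{star}
NN=N,\qquad x\m x=xN=Nx,\qquad x\p xN=\{x\}\qquad(x\in N),
\end{equation}
and that the sets $xN$ form a chain. Then any finitely many elements of $N$ lie in a common set $eN=Ne$. We refer to this as {\bf directedness}. In particular, given $a,f\in N$, we can write $a=a'e$ with $a',e\in N$ and $f\in eN$.

\begin{lem}\label{radical}
Suppose that no $N_i$ satisfies the hypothesis of Lemma~\ref{unital}. Then $1\p E=\{1\}$ and $E=N_1\p\dots\p N_n$. Each $N_i$ is stringent and satisfies \eqref{star}.
\end{lem}

\begin{proof}
For $s\in N_i$ there is $e\in E_i$ with $[e]\not\subseteq[s]$, and so $[s]\subsetneq[e]\subseteq E_i$. Hence $N_i=E_i$, and $[s]\neq N_i$ for all $s\in N_i$.

Let $e\in E$ and $u\in1\p e$. Since also $1\in1\p e$, we have $0\in(1\p e)u\m(1\p e)=(1\p e)(u\m1)$. So $wv=0$ for some $w\in1\p e$ and $v\in u\m1$. Write $e\in e_1\p\dots\p e_n$ with $e_i\in N_i$. For $x\in N_i$ we have $x\in xw\m xe_i$, so $[x]\subseteq[xw]\cup[e_i]$. If $[x]\not\subseteq[e_i]$, it follows that $[x]v\subseteq\hE xwv=\{0\}$. These sets $[x]$ cover $N_i$, so $\hE v=\{0\}$. Thus $0=wv\in v\p ev=\{v\}$, and so $u=1$. This proves that $1\p E=\{1\}$. Hence $1\p\hE=\{1\}$, so $\hE=E$, and \eqref{star} follows for each $N=N_i$.

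Next we show that $[a]\subsetneq[b]$ implies $a\in[b]$, for $a,b\in N$. As $[b]=bNN$, there is $f\in N$ with $[bf]\not\subseteq[a]$. Write $a=a'e$ with $f\in[e]$. If $[b]\subseteq[a']$, then $[bf]\subseteq[a'][e]=[a]$, which is false. So $a\in[a']\subseteq[b]$.

Finally, let $a,b\in N$ with $[a]\subseteq[b]$, and let $z\in a\p b$. Then $[z]\subseteq[b]$, and $a\p b=z\p[b]$ by \eqref{coset}. If $[z]=[b]$, this set is $\{z\}$. Otherwise $z\in[b]$, so the set contains $0$ and $a=-b$.
\end{proof}

\section{Reduction of stringent ideals to hyperfields}\label{sec.field}

The ideals found above may have zero divisors, and may even consist of nilpotents. To find the hyperfields from which they come, we have to undo the truncation.

\begin{defn}
A {\bf chain monoid} is a monoid $P$ with an absorbing element $0\neq1$, such that the sets $xP$ form a chain, the sets $Px$ form a chain, and each of $xy=xy'\neq0$ and $yx=y'x\ne0$ implies $y=y'$.
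\end{defn}

The next lemma is proved in Appendix~\ref{app.monoid}. For commutative monoids, results of this kind go back to Clifford \cite{Cli54} and Shores \cite{Sho74}.

\begin{lem}\label{monoid}
For every chain monoid $P$ there are a group $H$, a submonoid $U$ with $H=U\cup U^{-1}$, and a monoid homomorphism $\pi\colon U\to P$ with the following properties. Each nonzero $x\in P$ has exactly one preimage, which we also call $x$. These elements generate $U$. If $\pi(w)=0$, then $w\in xU\cap Ux$ for each of them.
\end{lem}

\begin{lem}\label{complete}
Let $P$ be a chain monoid. Let $k$ be $\KK$, $\SG$ or a skew field, contained in $P$ as a submonoid with the same zero, and let $N\subseteq P$ satisfy $N\cap k=\{0\}$. Suppose that:
\begin{enumerate}
\item $NN\subseteq N$ and $kN\subseteq N$, and every element outside $k\cup N$ is the inverse of an element of $N$;
\item for $x\ne0$ we have $xN=Nx$ and $xk=kx$, and the map $\alpha\mapsto\alpha'$ defined by $\alpha x=x\alpha'$ is an automorphism of $k$;
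\item if $k$ is a skew field, then $NN=N$.
\end{enumerate}
Then $P$ is the multiplicative monoid of a truncated valuation hyperring $A/I$ with residue $k$, in such a way that $N$ is the image of $M$. If $P$ has no zero divisors, then $I=\{0\}$.
\end{lem}

\begin{proof}
Take $H$, $U$ and $\pi$ from Lemma~\ref{monoid}, and let $H_-=\pi^{-1}(N)$. By (1), $H_-$ is closed under products and under left multiplication by $k^\times$, and $H$ is the disjoint union of $H_-$, $k^\times$ and $H_-^{-1}$. By (2), $k^\times$ is normal in $H$ and conjugation acts by automorphisms of $k$.

Let $0\neq x\in P$ and $w\in H_-$. If $\pi(xw)\ne0$, then $xw\in H_-x$ by (2). Otherwise $xw=w'x$ for some $w'\in U$. Then $\pi(w')x=0$, so $\pi(w')$ is not a unit and $w'\in H_-$. By symmetry $xH_-=H_-x$. So $H/k^\times$ is a totally ordered group in which the elements below the identity are the classes of $H_-$. Let $F$ be the skew hyperfield given by Theorem~\ref{BS2}, so that $M=H_-\cup\{0\}$.

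Suppose that $k$ is a skew field, and let $w\in H_-$. If $\pi(w)\neq0$, then $w\in H_-H_-$ by (3). Otherwise $P$ has zero divisors, so there is a nonzero $x\in N$. Then $w=xw'$ with $w'\in U$, and $w'\in H_-$ as before. So $MM=M$.

Thus $F$ is doubly distributive in all cases. Take $A=U\cup\{0\}$ and $I=\pi^{-1}(0)\cup\{0\}$.
\end{proof}

\begin{prop}\label{isTVH}
The skew hyperring $T$ of Lemma~\ref{unital} is a truncated valuation hyperring $A/I$. If it has no zero divisors, we may take $I=\{0\}$.
\end{prop}

\begin{proof}
Apply Theorem~\ref{BS1} to $T$. Let $k$ be the layer of $1$ with $0$ adjoined, let $N=\{y\mid y<1\}$, and let $x\ne0$. The relation $y<x$ is equivalent to $x\p y=x\m y=\{x\}$, so it holds for all $y\in xN$. Conversely, if $y<x$ then $y\in xE$, where $E\subseteq N\cup\{1,-1\}$. So
$$xN=\{y\mid y<x\}=Nx .$$
If $x\notin N$, then $xE=Ex$ contains $E$, which contains a unit, so $x$ is a unit. If $1<x$, then $1\in xN$, so $x^{-1}\in N$. The layer of $1$ is $k^\times=\{\alpha\ne0\mid\alpha N=N\}$, which is therefore a group. For any $u$, the element $xu$ lies below $x$, in the layer of $x$, or above $x$, according as $u<1$, $u\in k^\times$ or $1<u$. Since the sets $xT$ form a chain, the layer of $x$ is $xk^\times$. By symmetry it is also $k^\times x$.

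Suppose that $xu=x$. Then $u\in k^\times$ and $0\in x(1\m u)$. If $u\neq1$, then $1\m u$ consists of a single unit, which is impossible. So $u=1$. This and its mirror image, together with the two chains, show that $T$ is a chain monoid.

By distributivity, multiplication by $x$ on either side is an isomorphism of hypergroups from $k$ to the layer of $x$ with $0$ adjoined. So $k$ is a skew hyperfield, hence $\KK$, $\SG$ or a skew field, and conditions (1) and (2) of Lemma~\ref{complete} hold. If $k$ is a skew field, then $N=E$ and $NN=E\p E=N$. The lemma gives an isomorphism of monoids $A/I\to T$. It preserves the layers, their order and the addition in each of them, so it is an isomorphism of skew hyperrings.
\end{proof}

For an ideal of the second kind we must also construct the residue. We find it inside the translational hull, a standard tool of semigroup theory \cite{CP61}.

\begin{prop}\label{isTVI}
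Each ideal $N=N_i$ of Lemma~\ref{radical} is a truncated valuation ideal $M/I$. If $N$ has no nonzero scalars, we may take $I$ to be an ideal of $O$. If $N$ has no zero divisors, we may take $I=\{0\}$.
\end{prop}

\begin{proof}
By \eqref{star}, every layer of $N$ is a group once $0$ is adjoined, and $xN=\{y\mid y<x\}$ for $x\ne0$.

\emph{Case 1: $N$ has no nonzero scalars.} Write $x\sim x'$ if $xN=x'N$, that is, if $x$ and $x'$ lie in one layer or are both zero. This relation is compatible with multiplication. Suppose that $xy=xy'$ with $y\neq y'$. Then $y\m y'=\{z\}$, where $xz=0$ and $yN\subseteq zN$. So $xyN=\{0\}$, and hence $xy=0$. Thus we may cancel in nonzero products, on the left and by symmetry on the right.

A {\em left translation} will mean a map $x\mapsto\alpha x$ of $N$ to itself with $\alpha(xy)=(\alpha x)y$ and $\alpha x\sim x$. We claim that for $x\sim x'\neq0$ there is exactly one with $\alpha x=x'$. For $n$ above $x$, write $x=nf$. Then $x'<f$, so $x'=n'f$ for a unique $n'$. We have $n'\sim n$, since otherwise one of $x,x'$ would lie below the other. We are forced to put $\alpha(nh)=n'h$ for $h\in N$, and by cancellation this is well defined on $nN$. If $n=n_1g$, then $n'=n_1'g$. So by directedness these partial maps combine to a left translation. This proves the claim. The left translations therefore form a group $k^\times$, which acts simply transitively on each layer. Right translations are defined in the same way and have the same property.

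Fix $p,q$ with $pq\neq0$. For $\alpha\in k^\times$ we have $p(\alpha q)\sim pq$, so as above $p(\alpha q)=p'q$ with $p'\sim p$. Let $x\mapsto x\alpha$ be the right translation taking $p$ to $p'$. Then
\begin{equation}\label{link}
(x\alpha)y=x(\alpha y)\qquad\text{for all }x,y\in N.
\end{equation}
To see this, choose $x_0,y_0$ with $p,x\in Nx_0$ and $q,y\in y_0N$. The equation for $(p,q)$ implies that for $(x_0,y_0)$ by cancellation, and this implies that for $(x,y)$. By cancellation, \eqref{link} determines $x\alpha$. It follows that we have a right action of $k^\times$, and that this action is also simply transitive on each layer. The two actions commute, since $NN=N$. So $P=k^\times\sqcup N$ is a chain monoid.

Let $k=k^\times\cup\{0\}$. For $x\neq0$, each of the bijections $\alpha\mapsto\alpha x$ and $\alpha\mapsto x\alpha$ transports the addition of the layer of $x$ to $k$. Call these the left and the right addition at $x$. If $xy\ne0$, then by distributivity the left additions at $x$ and at $xy$ agree. So by directedness all left additions agree. By \eqref{link} and distributivity, the right addition at $x$ is the left addition at $y$ whenever $xy\neq0$. Thus we obtain a single addition on $k$. Replacing $x$ by $\gamma x$ and by $x\gamma$, for $\gamma\in k^\times$, gives the two distributive laws. So $k$ is a skew field, and the hypotheses of Lemma~\ref{complete} hold.

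As $P=k\cup N$, the lemma gives $P=O/I$ and $N=M/I$. The identification preserves the layers, their order and their additions, so it preserves $\p$. If $N$ has no zero divisors, then we are in this case, $P$ has no zero divisors, and $I=\{0\}$.

\emph{Case 2: the general case.} The quotient $\overline N=N/(N\cap Z)$ is nonzero and stringent, satisfies \eqref{star}, and has no nonzero scalars. Case 1 used only these properties, so there is a strict multiplicative surjection $M\to\overline N$. For $x\in M$, let $\tilde x\in N$ be a lift of its image. Scalars annihilate $N$, so a product in $N$ depends only on the images of its factors in $\overline N$. Define $\theta\colon M\to N$ by
$$\theta(xy)=\tilde x\tilde y\qquad(x,y\in M).$$
To see that this is well defined, suppose that $xy=x'y'$, and write $x=nf$ and $x'=nf'$ in $M$ with $n\neq0$. Then $fy=f'y'$, so $\tilde x\tilde y=\tilde n\,\widetilde{fy}=\tilde x'\tilde y'$. Since $\theta(x)$ is itself a lift of the image of $x$, the map $\theta$ is multiplicative. It is onto because $NN=N$. Any two elements of $M$ can be written as $nx$ and $ny$, and
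$$\theta(nx\p ny)=\tilde n(\tilde x\p\tilde y)=\theta(nx)\p\theta(ny).$$
So $\theta$ is strict, and $N\cong M/\ker\theta$.
\end{proof}

\section{Classification of doubly distributive skew hyperrings}\label{sec.class}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $R$ be doubly distributive with no infinite independent family. Take the ideals of Proposition~\ref{decomp}, and split off one at a time those to which Lemma~\ref{unital} applies. They are truncated valuation hyperrings by Proposition~\ref{isTVH}. The remaining factor $R_0$ has the required form by Lemma~\ref{radical} and Proposition~\ref{isTVI}.

For the converse, each $T_j$ is doubly distributive, and has rank at most one because its ideals form a chain. Double distributivity and finite rank pass to finite products. So it suffices to consider $R_0$. Let $E=1\m1$.

Fix $i$ and let $N=N_i$. It satisfies \eqref{star}, and the sets $xN$ with $x\in N$ form a chain. For $r\in R_0$ put $|r|=rN$. This is the union of the sets $(rx)N$ with $x\in N$. So the sets $|r|$ form a chain of subhypergroups, and $N|r|=|r|=|r|N$. As $rN\subseteq rE=Er$, we have $rN=NrN\subseteq Nr$, and by symmetry $|r|=Nr$. Hence $|r||s|=|rs|$. Also $|z|\subseteq|r|\cup|s|$ for $z\in r\p s$, and therefore $|z|=|r|$ if $|s|\subsetneq|r|$.

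Let $\Sigma=a\p b$ and $\Sigma'=c\p d$, and put $C=C_i=|a|\cup|b|$ and $D=D_i=|c|\cup|d|$. By \eqref{coset} we have $\Sigma\p C=\Sigma$ and $\Sigma'\p D=\Sigma'$, and for $s\in\Sigma$ and $t\in\Sigma'$ we have
$$ac\p ad\p bc\p bd=st\p C_1D_1\p\dots\p C_nD_n .$$
This set contains $\Sigma\Sigma'$ by distributivity. For the other inclusion we may add the $C_iD_i$ one at a time. So it suffices to prove that $st\p CD\subseteq\Sigma\Sigma'$ for all $s\in\Sigma$ and $t\in\Sigma'$.

If $|s|=C$, then $st\p CD=s(t\p D)\subseteq\Sigma\Sigma'$. The case $|t|=D$ is symmetric. So suppose that $|s|\subsetneq C$ and $|t|\subsetneq D$, and let $w\in CD$. Choose $h\in C$ with $|s|\subsetneq|h|$ and $w\in|h|D=hD$. As $D=NDN$, there are $f\in N$ and $y\in D$ with $|t|\subseteq|fy|$. Write $h=h'e$ with $h',e\in N$ and $f\in eN$. Then $et\in|t|\subseteq fyN\subseteq eD$, so $ht\in hD$. Now take any $s'\in s\p h\subseteq\Sigma$. We have $|s'|=|h|$, so $s'D=hD$, and
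$$st\p w\subseteq s't\m ht\p w\subseteq s't\p hD=s'(t\p D)\subseteq\Sigma\Sigma'.$$
Thus $R_0$ is doubly distributive.

Finally, an ideal not contained in $Z$ contains some nonzero set $rN_i$. Such a set is not contained in $Z$, and for fixed $i$ any two such sets are comparable. So $R_0$ has rank at most $n$.
\end{proof}

The proof also shows that a doubly distributive skew hyperring with no infinite independent family has finite rank.

\begin{proof}[Proof of Corollary~\ref{lists}]
All the listed hyperrings are doubly distributive. So suppose that $R$ is doubly distributive. We use the decomposition constructed above.

(1) Each factor is semiprime. Suppose that $T_j=A/I$ has nonzero elements with product zero. Then the one of smaller value, say $z$, has $z^2\in I$. For any $r\in A$, comparing $\nu(zr)$ with $\nu(rz)$ shows that $\nu(zrz)$ is at most $\nu(rz^2)$ or $\nu(z^2r)$. So $z$ generates an ideal of $T_j$ of square zero, a contradiction. By Proposition~\ref{isTVH}, $T_j$ is a subhyperring of a doubly distributive skew hyperfield.

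In $R_0$ the sets $[x]=xN_i=N_ix$ with $x\in N_i$ form a chain of ideals, and $N_i\cap Z$ is an ideal of square zero. So $N_i$ has no nonzero scalars and no zero divisors. By Proposition~\ref{isTVI}, we may identify it with the set $M_i$ of a skew hyperfield $F_i$. For $r\in R_0$ put $\phi_i(r)=(rx)x^{-1}\in F_i$, where $0\ne x\in M_i$. By directedness this does not depend on $x$. The map $\phi_i$ is a strict homomorphism, is the identity on $N_i$, and vanishes on the other $N_j$. It takes values in $O_i$, because $\phi_i(r)M_i\subseteq M_i$. So it induces a map $\beta_i$ from the ring $B=R_0/E$ to $k_i$, and we obtain a homomorphism from $R_0$ to the fibre product.

Given $(b,x_1,\dots,x_n)$ in the fibre product, lift $b$ to $r\in R_0$ and choose $y_i\in x_i\m\phi_i(r)\subseteq M_i$. For each $i$ in turn, replace $r$ by an element of $r\p y_i$ which $\phi_i$ sends to $x_i$. This does not change the other coordinates, so the homomorphism is onto.

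Now let $\Sigma$ be a finite sum whose images in $B$ and in all the $O_i$ contain $0$. Choose $s\in\Sigma\cap E$, so that $s\in\phi_1(s)\p\dots\p\phi_n(s)$. By \eqref{coset}, $\Sigma=s\p C_1\p\dots\p C_n$ for subhypergroups $C_i\subseteq N_i$. Applying $\phi_i$ gives $\phi_i(s)\in C_i$, and so $0\in\Sigma$. Thus the homomorphism reflects sums, and is an isomorphism.

(2) If $I$ and $J$ were independent, then $I\hE$ and $J\hE$ would be nonzero ideals with product zero. So $R$ has rank at most one and (1) applies, with just one nonzero factor. Suppose that this is the fibre product. If $n=0$, it is a ring. If $n=1$, then $\ker\beta_1\times\{0\}$ annihilates $\{0\}\times M_1$. So $\beta_1$ is injective, and $R$ is a subhyperring of $O_1$.

(3) An infinite orthogonal family of non-scalars $a_i$ would give the strictly descending chain of ideals $\bigcap_{i\le j}a_i^\perp$ and the strictly ascending chain $\bigcap_{i\geq j}a_i^\perp$. So $R$ has finite rank. If $x$ is a non-scalar in an ideal $N_i$ of $R_0$, then there are non-scalars of $N_i$ both above and below $x$, since $N_iN_i=N_i$. The ideals $[x]$ would then violate both chain conditions. So $n=0$ and $R_0$ is a ring.

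(4) By (3) it suffices to consider a finite $A/I$. An element of $A\setminus O$ would be a unit with infinitely many powers, so $A=O$. If $I=M$, then $A/I=k$. Otherwise let $t\in M\setminus I$ have the largest possible value. Then $t\notin MM$, so $k$ is $\KK$ or $\SG$. Every element of $M\setminus I$ is $t$ times an element of $O\setminus I$ of larger value, and so by induction has the form $\pm t^j$. Hence $A/I$ is some $\KK_l$ or $\SG_l$.
\end{proof}

We now drop the assumption on the rank.

\begin{proof}[Proof of Theorem~\ref{general}]
By Lemma~\ref{basic}(3), $R\hE$ is an ideal. The quotient $R/R\hE$ is a ring, and $Z\cdot R\hE=\{0\}$. So it suffices to find, for each non-scalar $x_0$, a homomorphism to a truncated valuation hyperring which does not vanish at $x_0$.

Choose non-scalars $x_{j+1}\in[x_j]$ for all $j\geq0$. By Zorn's lemma there is an ideal $J$ which is maximal among those containing no $x_j$. The images of the $x_j$ in $R/J$ are not scalars, and each nonzero ideal of $R/J$ contains all but finitely many of them. So $R/J$ has rank one and no nonzero scalars. Replace $R$ by $R/J$.

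Proposition~\ref{decomp} now gives a single ideal $N$. If Lemma~\ref{unital} applies, then the factor $R/N$ consists of scalars, so $R=N$ and we are done by Proposition~\ref{isTVH}. Otherwise $E=N=M/I$ lies in the truncated valuation hyperring $P=O/I$ constructed in Case 1 of Proposition~\ref{isTVI}. We claim that for each $r\in R$ there is $\phi(r)\in P$ with $rx=\phi(r)x$ for all $x\in N$. Such an element is unique by cancellation.

If $r=0$, we take $0$. If $rN=N$, then $(rx)N=rNx=Nx$, so $x\mapsto rx$ is a left translation, that is, an element of $k^\times$. In the remaining case $\{0\}\neq rN\subsetneq N$. For all sufficiently high $f\in N$ we then have $rN\subseteq Nf$ and $rf\ne0$, so $rf=y_ff$ for a unique $y_f\in N$. If $f=f'g$, then $y_f=y_{f'}$. By directedness $y_f$ does not depend on $f$, and it serves as $\phi(r)$.

The map $\phi$ preserves $1$, products and negatives, and vanishes only at $0$. Let $c\in a\p b$ with $c\ne0$, and choose $x\in N$ with $cx\neq0$. Then $\phi(c)x\in(\phi(a)\p\phi(b))x$, and cancelling $x$ gives $\phi(c)\in\phi(a)\p\phi(b)$. So $\phi$ is a homomorphism.
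\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}(1)]
Let $F$ have residue $GF(2)$ and value group $\mathbb Q$, so that $O=\{t^q\mid q\geq0\}\cup\{0\}$. The fibre product of two copies of $O$ over $GF(2)$ is $\{(1,1)\}\cup(M\times M)$. Let $R_1$ be its quotient by the ideal $\{(t,t)\}\cup(tM\times tM)$. The images $x$ and $y$ of $(t^{1/2},0)$ and $(0,t^{1/2})$ lie in $1\m1$ and satisfy
$$xy=0,\qquad x^2=y^2\neq0 .$$
A homomorphism to a ring vanishes on $1\m1$. In a truncated valuation hyperring, if two elements have product zero then one of them has square zero. So in both cases $x^2$ is sent to $0$.
\end{proof}

\section{Not every doubly distributive hyperring is a quotient of a ring}\label{sec.quot}

Let $L$ be a ring, and let $U$ be a group of units of $L$ with $xU=Ux$ for all $x\in L$. Krasner's {\bf quotient} $L/U$ consists of the classes $xU$, and the sum of $xU$ and $yU$ is the set of classes contained in $xU+yU$ \cite{Kra83}. Massouros \cite{Mas85} found hyperfields which are not quotients of fields, but by \cite{BS21} no such hyperfield is doubly distributive. We first extend this positive result.

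\begin{prop}
Every doubly distributive skew hyperring covered by Corollary~\ref{lists} is a quotient of a ring.
\end{prop}

\begin{proof}
Every stringent skew hyperfield $F$ is a quotient $L/U$ of a skew field \cite[Theorem 7.5]{BS21}. (For residue $\SG$, the argument there uses a splitting of $H$ which is proved only in the commutative case. It can be avoided. The group $\mathbb R_{>0}\times H$ gives a stringent skew hyperfield with residue $\mathbb R$, which is a quotient of a skew field, and $F$ is its quotient by $\mathbb R_{>0}$.)

The preimages $\tilde A$ and $\tilde I$ of $A$ and $I$ in $L$ are a ring and an ideal of it, and $A/I$ is the quotient of $\tilde A/\tilde I$ by the image of $U$. Similarly, a fibre product is the quotient of the corresponding fibre product of the rings $B$ and $\tilde O_i$ by $\{1\}\times U_1\times\dots\times U_n$. Finally, a product of quotients is a quotient.
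\end{proof}

For the counterexample we use the relations with which Mal'cev \cite{Mal37} constructed a ring without zero divisors that embeds in no skew field.

\begin{proof}[Proof of Theorem~\ref{counter}(2)]
Let $B$ be the quotient of $GF(2)[a,b,c,d,f,g,p,q]$ by the monomials of degree three and the three elements
$$af-bg,\qquad cf-dg,\qquad ap-bq .$$
This is a local ring, with maximal ideal $\mathfrak m$ say, and $cp-dq\neq0$ in $B$. A nonzero linear combination of the three displayed elements is a bilinear form in $(a,c,b,d)$ and $(f,p,g,q)$ whose matrix has the form $X\oplus-X$. It has rank at least two, so it is not a product of two linear forms. Hence the map $v\colon B\to\KK_3$ which sends $0$ to $0$ and $\mathfrak m^j\setminus\mathfrak m^{j+1}$ to $t^j$ is a homomorphism. Let
$$R_2=\{(\beta,y_1,y_2,\dots)\in B\times\KK_3^{\mathbb N}\mid y_n=v(\beta)\text{ for all but finitely many }n\}.$$
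Multiplication is taken in each coordinate, and the sum of two elements is the intersection of $R_2$ with their sum in the product.

The axioms on $0$, on negatives and on reversing sums are inherited from the product. Nonemptiness of sums, associativity, distributivity and double distributivity all have the same shape: given finitely many elements satisfying certain relations $x\in y\p z$ or $x=yz$, there are finitely many further elements satisfying certain such relations. We find these further elements first in $B$. In the coordinates where all the given elements agree with $v$, we use their images under $v$. In the finitely many other coordinates we use the same axiom for $\KK_3$. So $R_2$ is a doubly distributive hyperring.

Suppose that $R_2=L/U$. Composing the quotient map with the projections gives a surjective ring homomorphism $\pi\colon L\to B$ and homomorphisms $\pi_n\colon L\to\KK_3$. For each $x\in L$ we have $\pi_n(x)=v(\pi(x))$ for all large $n$. Lift the eight generators to $L$, keeping their names. Then we can fix $n$ such that $\pi_n$ sends each of them to $t$, sends the three displayed elements to $0$, and sends $cp-dq$ to $t^2$. The sets $J=\pi_n^{-1}(0)$ and $J'=\pi_n^{-1}(\{0,t^2\})$ are ideals of $L$.

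Let $\varepsilon\in L$ lift the element which is $1$ in coordinate $n$ and $0$ elsewhere. Then $\varepsilon=u\varepsilon^2$ and $\varepsilon f=u'\varepsilon g$ for some $u,u'\in U$. The first equation gives $1-u\varepsilon\in J$. So $h=uu'\varepsilon$ satisfies $f-hg\in J$. Hence $(ah-b)g$ and $(ch-d)g$ lie in $J$, and so $ah-b$ and $ch-d$ lie in $J'$. Next,
$$a(p-hq)=(ap-bq)-(ah-b)q\in J,$$
so $p-hq\in J'$. But then $cp-dq=c(p-hq)+(ch-d)q\in J$, a contradiction.
\end{proof}

\appendix

\section{Every chain monoid comes from a group}\label{app.monoid}

The argument divides words one letter at a time, much as in Garside theory \cite{Deh15}.

\begin{proof}[Proof of Lemma~\ref{monoid}]
Let $U$ be the semigroup generated by letters $(x)$, one for each nonzero $x\in P$, with the relations $(x)(y)=(xy)$ whenever $xy\ne0$. It has identity $(1)$. Let $\pi$ be evaluation in $P$. A word with nonzero value $x$ equals $(x)$ in $U$.

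Fix $x\neq0$, and let $w=(y_1)\cdots(y_n)$ be a word. Put $p_j=y_1\cdots y_j$ and $p_0=1$. A {\em cut} of $w$ is an index $j$ together with a factorisation $y_j=y'y''$ such that $p_{j-1}y'=x$. Its {\em remainder} is the element $r=(y'')(y_{j+1})\cdots(y_n)$ of $U$, which satisfies $w=(x)r$.

A cut exists whenever $\pi(w)\in xP$. Indeed, let $j\geq1$ be least with $p_j\in xP$. Then $x=p_{j-1}y'$ for some $y'$. If $p_j\ne0$, then $y_j\in y'P$ by cancellation. If $p_j=0$, then $y'\notin y_jP$, and so again $y_j\in y'P$. In particular, $\pi(w)=0$ implies $w\in(x)U$, and by symmetry $w\in U(x)$.

All cuts of $w$ have the same remainder. For a given $j$, the elements $y'$ and $y''$ are determined by cancellation. If there is another cut $y_l=z'z''$ with $l>j$, then $x=xy''y_{j+1}\cdots y_{l-1}z'$. So $y''y_{j+1}\cdots y_{l-1}z'=1$, and the remainders agree.

If we merge two adjacent letters of $w$ by a defining relation, then a cut of $w$ gives a cut of the new word with the same remainder. So the remainder depends only on the element of $U$ represented by $w$. The remainder of $(x)w$ is $w$, and hence $(x)$ can be cancelled on the left. By symmetry $U$ is cancellative.

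Of any two words, one is a left divisor of the other in $U$. Indeed, for words $(x)v$ and $(y)w$ we may assume that $y=xy'$, and then we compare $v$ with $(y')w$ by induction on the total length. The same holds for right divisors. By Ore's theorem that a cancellative monoid with common right multiples has a group of right fractions \cite{CP61}, $U$ embeds in a group $H=UU^{-1}$. Since any two elements of $U$ are comparable as right divisors, $H=U\cup U^{-1}$.
\end{proof}

\section{A doubly distributive hyperring not separated by stringent ones}\label{app.space}

Here we prove Theorem~\ref{counter}(3). Let $X$ be a compact connected Hausdorff $F$-space with more than one point, such as $\beta[0,\infty)\setminus[0,\infty)$ (see \cite[6.10 and 14.27]{GJ60}). Let $C$ be the set of continuous functions $X\to[0,1]$. We use two properties of $F$-spaces \cite[14.25]{GJ60}. For any two disjoint cozero sets, some function in $C$ is $1$ on the first and $0$ on the second. And if $f\le g$ in $C$, then $f\in gC$.

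\begin{lem}\label{factor}
If $V$ and $W$ are cozero sets and $f\in C$ is $1$ on $V\cap W$, then $f=f_1f_2$ in $C$, with $f_1=1$ on $V$ and $f_2=1$ on $W$.
\end{lem}

\begin{proof}
The cozero sets $V\cap\{f<1\}$ and $W\cap\{f<1\}$ are disjoint. So there are $\theta_1,\theta_2\in C$ with $\theta_1\theta_2=0$, such that $\theta_1=1$ on the first set and $\theta_2=1$ on the second. Put $f_1=\max(f,\theta_1)$, write $f=f_1f'$, and put $f_2=\max(f',\theta_2)$. Where $\theta_2>0$ we have $f_1=f$, and so $f=0$ or $f'=1$. Hence $f_1f_2=f$ everywhere. Where $f=1$ both factors are $1$, so the other two conditions hold.
\end{proof}

Write $f\ll g$ if $\{f<g\}$ is dense. Let $R_3$ consist of $C$ together with a second copy $f^*$ of each $f$ with $0\ll f$, and put $|f^*|=|f|=f$. We define multiplication by $|ab|=|a||b|$, where $ab$ is starred if and only if $0\ll|a||b|$ and exactly one of $a$ and $b$ is starred. This gives a commutative monoid with no nonzero nilpotents, in which every $a$ with $0\ll|a|$ can be cancelled.

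For $n\geq3$, call $(a_1,\dots,a_n)$ {\bf null} if
\begin{enumerate}
\item[(N1)] at each point of $X$, the maximum of the $|a_i|$ is attained at least twice;
\item[(N2)] if $i\ne j$ and $|a_l|\ll|a_i|$ for all $l\notin\{i,j\}$, then $a_i=a_j$.
\end{enumerate}
Put $a\p b=\{c\mid(a,b,c)\text{ is null}\}$. Thus $c\in a\p b$ means that (N1) holds, that $c=a$ if $|b|\ll|a|$, that $c=b$ if $|a|\ll|b|$, and that $a=b$ if $|c|\ll|a|$. It follows that $a\p0=\{a\}$, that $a$ is the unique negative of $a$, and that sums are commutative and reversible. Also $r(a\p b)\subseteq ra\p rb$, since $|rc|\ll|ra|$ implies $|c|\ll|a|$.

\begin{lem}\label{null}\leavevmode
\begin{enumerate}
\item If $n\geq4$, $z\in a_1\p a_2$ and $(z,a_3,\dots,a_n)$ is null, then $(a_1,\dots,a_n)$ is null.
\item If $(a,b,c,d)$ is null, then $a\p b$ meets $c\p d$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Condition (N1) is immediate at each point. For (N2), let $i$ and $j$ be as in that condition, so that $|a_i|=|a_j|$ by (N1) and continuity. By symmetry there are three cases. If $\{i,j\}=\{1,2\}$, then $|z|\le\max_{l\geq3}|a_l|\ll|a_1|$, so $a_1=a_2$. If $i=1$ and $j\geq3$, then $z=a_1$, and hence $z=a_j$. If $i,j\geq3$, then $|z|\le\max(|a_1|,|a_2|)\ll|a_i|$, so $a_i=a_j$.

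(2) Let $|z|=\min(\max(|a|,|b|),\max(|c|,|d|))$. Then $(a,b,z)$ and $(c,d,z)$ satisfy (N1). If $|z|\ll|a|$, then $|c|,|d|\ll|a|$, so $a=b$. The same applies to $c$ and $d$. It remains to decide whether $z$ is starred. If $|b|\ll|a|$, then $|z|=|a|$ and we must take $z=a$. If $|d|\ll|c|$, then $|z|=|c|$ and we must take $z=c$. When both hold, (N2) gives $a=c$. The other possible requirements are symmetric to these.
\end{proof}

Since $(a,b,a,b)$ is null, sums are nonempty. Also $d\in(a\p b)\p c$ if and only if $(a,b,c,d)$ is null, which is a symmetric condition. So $R_3$ is a hypergroup.

\begin{lem}
$R_3$ is a doubly distributive hyperring.
\end{lem}

\begin{proof}
Let $z\in ac\p ad\p bc\p bd$. We must find $g\in a\p b$ and $h\in c\p d$ with $gh=z$. The special case $b=0$ then gives the distributive law.

By Lemma~\ref{null}(1), $(z,ac,ad,bc,bd)$ is null. Let $u=\max(|a|,|b|)$ and $v=\max(|c|,|d|)$, and let $V=\{|a|\neq|b|\}$ and $W=\{|c|\ne|d|\}$. By (N1), $|z|=uvf$ for some $f\in C$ which is $1$ on $V\cap W$. With $f_1$ and $f_2$ as in Lemma~\ref{factor}, we shall take $|g|=uf_1$ and $|h|=vf_2$. Then $(a,b,g)$ and $(c,d,h)$ satisfy (N1), and for any such $g$ we can choose $h$ so that $gh=z$.

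\emph{Case 1: $V$ or $W$ is dense.} Say that $V$ is. The cozero sets $\{|a|<|b|\}$ and $\{|b|<|a|\}$ have disjoint closures which cover $X$. As $X$ is connected, we may assume that $|b|\ll|a|$. Then $f_1=1$, and we take $g=a$. If $|h|\ll|c|$, then $|z|,|bc|,|bd|\ll|ac|$, so $ac=ad$ and $c=d$. If $|d|\ll|c|$, then $|ad|,|bc|,|bd|\ll|ac|$, so $z=ac$ and $h=c$. The case $|c|\ll|d|$ is symmetric. So $h\in c\p d$.

\emph{Case 2: neither is dense.} As $X$ has no isolated points, there are disjoint nonempty cozero sets $V'$ and $W'$ with $V'\cap W=W'\cap V=\varnothing$. Apply Lemma~\ref{factor} to $V\cup V'$ and $W\cup W'$, whose intersection is still $V\cap W$. Then $|g|=u$ on $V'$ and $|h|=v$ on $W'$. So (N2) is vacuous for both $(a,b,g)$ and $(c,d,h)$.
\end{proof}

Finally, $1^*\in1\p1$ and $1\in1^*\p1^*$. Let $x$ and $y$ be the images of $1$ and $1^*$ under a homomorphism to a stringent hypergroup. Then $x=-x$, $y\in x\m x$ and $x\in y\m y$. By Theorem~\ref{BS1}, the last two relations force $y=\pm x$. So $x=y$, which proves Theorem~\ref{counter}(3).

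\end{document}
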